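# Geometric nerves in all dimensions, without invertible interchange

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrasco, Cegarra and Garzón proved that the geometric nerve of a braided monoidal category is a double delooping of its classifying space. We prove the nerve theorem in every dimension and with non-invertible interchange. It holds for categories enriched in ω-categories with the lax Gray tensor product, in particular for non-invertible braidings, and for all n-fold monoidal categories. For permutative categories we obtain an explicit cocycle model of each positive-degree space of the K-theory spectrum. In the converse direction, we lift Thomason's model structure to braided, n-fold monoidal and permutative categories.

## 1. Introduction

Let $M$ be a strict monoidal category with braiding $c$. A $p$-simplex of its *geometric nerve* $Z^3(M)$ consists of objects $\lambda_{ijk}$ and morphisms
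$$\lambda_{ijkl}:\lambda_{jkl}\otimes\lambda_{ijl}\to\lambda_{ijk}\otimes\lambda_{ikl},$$
indexed by increasing sequences in $[p]=\{0,\dots,p\}$, such that
$$(\lambda_{ijkl}\otimes1)(1\otimes\lambda_{ijlm})(\lambda_{jklm}\otimes1)=(1\otimes\lambda_{iklm})(c\otimes1)(1\otimes\lambda_{ijkm}).\tag{1}$$
The main theorem of Carrasco–Cegarra–Garzón [CCG] identifies $|Z^3(M)|$ with the double bar construction of $M$. Thus $\Omega^2|Z^3(M)|$ is the group completion of the classifying space of $M$.

### Previous results

Cegarra and Heredia [CH] extended the theorem to tricategories. Ara and Maltsiniotis [AM2] proved it for strict ω-categories. Loubaton [Lo] and Gepner–Heine [GH] present weak $(\infty,\infty)$-categories by means of Street's orientals [Str].

In all these settings the interchange cells are invertible. This excludes lax braidings [DPS] and general $n$-fold monoidal categories [BFSV], although the latter model all $n$-fold loop spaces. Forcey [Fo] asked whether Street-type nerves link iterated monoidal higher categories to loop spaces.

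Conversely, Thomason [T2], Mandell [Ma] and Fiedorowicz–Stelzer–Vogt [FSV] showed that permutative, braided and $n$-fold monoidal categories model the corresponding loop spaces after localization. They work without a model structure, whose absence is noted in [FSV, §1]. Thomason model structures on strict $n$-categories were recently obtained in [OA].

### New results

**Theorem A.** *Let $C$ be a category enriched in strict ω-categories with the lax Gray tensor product. Its geometric nerve, whose simplices consist of one $k$-cell for each $k$-face, is naturally weakly equivalent to the classifying space of the simplicial category formed by the Street nerves of its homs. In particular, the theorem of [CCG] holds, with the same formula (1), when $c$ is not invertible.*

Theorem 3.1 proves this over a much more general base of enrichment.

**Theorem B.** *For every $n\ge1$ and every $n$-fold monoidal category $M$, the simplicial set $G_nM$ of normal lax functors from the orientals to $\Sigma^nM$ is an $n$-fold bar construction of $M$. In particular, it is $(n-1)$-connected, and $\Omega^n|G_nM|$ is the group completion of the classifying space of $M$.*

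Theorem 4.1 also covers $n$-fold monoidal ω-categories and many-object versions.

**Theorem C.** *Let $M$ be permutative and $n\ge1$. The $n$-th space of the K-theory spectrum of $M$ is naturally weakly equivalent to the $(n+2)$-coskeletal simplicial set $Z^{n+1}(M)$ whose simplices consist of:*

- *an object $\lambda_\sigma$ for each $n$-face $\sigma$;*
- *a morphism $\lambda_\rho:\bigotimes_{i\ \mathrm{even}}\lambda_{d_i\rho}\to\bigotimes_{i\ \mathrm{odd}}\lambda_{d_i\rho}$ for each $(n+1)$-face $\rho$.*

*These are subject to one equation for each $(n+2)$-face $\tau$: the composite of the $\lambda_{d_i\tau}$ with $i$ even equals the composite of those with $i$ odd, with identities and symmetries inserted.*

**Theorem D.** *Let $P$ be an operad in $\mathbf{Cat}$ admitting a map to the Barratt–Eccles operad. Examples are the operads for strict monoidal, braided, lax braided, $n$-fold monoidal and permutative categories.*

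*(a) The category of $P$-algebras and strict maps has a combinatorial model structure whose weak equivalences and fibrations are those of Thomason's structure on $\mathbf{Cat}$. The functor $\mathrm{Ex}^2N$ is a right Quillen equivalence to simplicial $NP$-algebras.*

*(b) For permutative categories this structure is left proper. It has a left Bousfield localization presenting connective spectra, whose weak equivalences are exactly the maps inducing weak equivalences on $Z^{n+1}$ (for any one $n\ge 1$).*

To my knowledge these four results are new. Theorem C involves only invertible interchange and might also be extracted from [Lo]; the proof here does not use that theory. In Theorem D the novelty is the model structure and the Quillen equivalence, not the equivalence of homotopy categories. I do not claim an analogue of D(b) for braided categories.

## 2. Preliminaries

We write $N$ for the ordinary nerve and $\simeq$ for a zigzag of weak equivalences. Multisimplicial sets are identified with their diagonals, so levelwise weak equivalences are weak equivalences. For a simplicial category or monoid $D$, let $BD$ be
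$$[p]\mapsto\coprod_{x_0,\dots,x_p} D(x_0,x_1)\times\dots\times D(x_{p-1},x_p).$$

The following is Grothendieck's asphericity argument, also used in [AM2, §4].

**Lemma 2.1.** *Let $\mathcal A$ be a small category, with functors $u:\Delta\to\mathcal A$ and $w:\Delta\times\Delta\to\mathcal A$. Suppose $\mathcal A(u-,K)$ and $\mathcal A(w-,K)$ are weakly contractible for all $K\in\mathcal A$. Then $Xu\simeq Xw$, naturally in $X:\mathcal A^{op}\to\mathbf{sSet}$.*

*Proof.* The comma categories $u/K$ and $w/K$ are the categories of elements of these two presheaves, so they are weakly contractible. By homotopy cofinality, both maps
$$\operatorname{hocolim}Xu\to\operatorname{hocolim}X\leftarrow\operatorname{hocolim}Xw$$
are weak equivalences. The outer terms are naturally weakly equivalent to the diagonals. ∎

A *cone operator* on a simplicial set $X$ consists of a vertex $v$ and maps $\gamma:X_p\to X_{p+1}$ such that $d_0\gamma=1$, $d_{i+1}\gamma=\gamma d_i$ for $p\ge1$, and $d_1\gamma=v$ on $X_0$. It contracts the fat realization, so $X$ is weakly contractible.

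Let $\Delta_q$ be the normalized chain complex of the $q$-simplex, with differential $d=-\sum(-1)^id_i$. The sign makes each face point from its even faces to its odd faces, as in [CCG].

Let $\mathcal S$ be the monoidal category of finite tensor products of the $\Delta_q$. Its morphisms are the chain maps preserving the augmentation $\varepsilon$ and the *positive* chains, meaning the nonnegative combinations of basis elements. We set $\varepsilon=0$ in positive degrees. The Alexander–Whitney diagonal makes $\Delta_\bullet$ a cosimplicial comonoid in $\mathcal S$.

We use the following facts about Steiner's functor $\nu:\mathcal S\to\omega\mathbf{Cat}$.

- It is fully faithful. The ω-category $\nu L$ is freely generated by one cell, called an *atom*, for each basis element $a$. Its source and target are pasted from the negative and positive terms of $da$ [St, §§3, 5, 6].
- It is strong monoidal for the lax Gray tensor product, and so is its composite with the reflection onto $m$-categories. For $m=1$ this product is cartesian, and for $m=2$ it is Gray's [AM1, Appendix A].

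We put $O_q=\nu\Delta_q$. This is Street's oriental with all cells reversed.

## 3. Enriched nerves and lax braidings

### The general statement

An *ordered category* $K$ is an $\mathcal S$-enriched category with object set some $[p]$, except that $K(i,j)$ is given only for $i\le j$. We require $K(i,i)=\mathbb Z$. Functors between ordered categories are monotone on objects.

Fix a monoidal category $\mathcal V$, an oplax monoidal functor $\iota:\mathcal S\to\mathcal V$, and a small $\mathcal V$-category $C$. A functor $K\to C$ consists of objects $x_i$ and maps $\iota K(i,j)\to C(x_i,x_j)$ that preserve units and composition, as expressed through the oplax structure. The set $\operatorname{Fun}(K,C)$ is a presheaf in $K$. We need two families of ordered categories.

**The bar family.** Let $W_{p,q}(i,j)=\Delta_q^{\otimes(j-i)}$, with concatenation as composition. The diagonal and augmentation of $\Delta_q$ make $W$ bicosimplicial.

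Since $\iota\Delta_\bullet$ is a comonoid, $N_\iota=\mathcal V(\iota\Delta_\bullet,-)$ is lax monoidal. Applying it to the homs of $C$ gives a simplicial category $N_\iota C$. A functor out of $W_{p,q}$ is freely determined on the homs $(i-1,i)$, so
$$\operatorname{Fun}(W_{\bullet,\bullet},C)=B(N_\iota C).$$

**The cobar family.** This is Adams's cobar construction of the simplex. Write $u=[0]$, $b=[1]$, $e=[01]$ for the basis of $\Delta_1$, so that $de=u-b$. For $0\le i<j\le p$ put
$$\mathfrak C_p(i,j)=\Delta_1^{\otimes(j-i-1)},\qquad aa'=a\otimes b\otimes a'.$$
The factors are indexed by the integers strictly between $i$ and $j$.

For $S=\{s_0<\dots<s_k\}$ with $k\ge1$, let $[S]\in\mathfrak C_p(s_0,s_k)$ have $e$ in positions $s_1,\dots,s_{k-1}$ and $u$ elsewhere. Every basis element is uniquely a product of such elements, and
$$d[S]=\sum_{r=1}^{k-1}(-1)^{r-1}\big([S\setminus s_r]-[S_{\le r}][S_{\ge r}]\big),\tag{2}$$
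where $S_{\le r}=\{s_0,\dots,s_r\}$ and $S_{\ge r}=\{s_r,\dots,s_k\}$.

A monotone map $\theta$ sends $[S]$ to $[\theta S]$ if it is injective on $S$. Otherwise it sends $[S]$ to $1$ if $k=1$, and to $0$ if $k>1$. This respects (2) and makes $\mathfrak C_\bullet$ cosimplicial.

The *geometric nerve* of $C$ is $Z(C)=\operatorname{Fun}(\mathfrak C_\bullet,C)$. This is the usual form of a homotopy coherent nerve; compare [V].

**Theorem 3.1.** *For all $\mathcal V$, $\iota$ and $C$, there is a natural equivalence $Z(C)\simeq B(N_\iota C)$.*

*Proof.* Let $\mathcal A$ be the full subcategory of ordered categories on the $\mathfrak C_p$ and the $W_{p,q}$. By Lemma 2.1 it suffices to show that $\mathcal A(W_{\bullet,\bullet},K)$ and $\mathcal A(\mathfrak C_\bullet,K)$ are weakly contractible for $K\in\mathcal A$.

*Step 1: contractions.* On $\Delta_q$ put $\psi=[0]$ and $h[v_0\dots v_m]=[0v_0\dots v_m]$, read as zero if $v_0=0$. On a tensor product put
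$$\psi=\psi\otimes\psi,\qquad h(a\otimes a')=h(a)\otimes a'+\varepsilon(a)\,\psi\otimes h(a').\tag{3}$$
This rule is associative. On every object of $\mathcal S$, the operator $h$ preserves positive chains, and
$$h\psi=0,\qquad dh+hd=\psi\varepsilon-1.\tag{4}$$

*Step 2: the bar family.* Let $L\in\mathcal S$. Given $f:\Delta_q\to L$, adjoin a new first vertex $*$ and set $f[*]=\psi$ and $f[*S]=hf[S]$. By (4) this is a cone operator on $\mathcal S(\Delta_\bullet,L)$.

Hence $\mathcal A(W_{\bullet,\bullet},K)$ is $B$ of a simplicial category whose homs are weakly contractible for $i\le j$ and empty otherwise. It is therefore weakly equivalent to a simplex.

*Step 3: the cobar family.* Write $\psi_x$ for the vertex $\psi$ of $K(0,x)$. For $a\in K(0,x)$ and $a'\in K(x,y)$ we have
$$h(aa')=h(a)a'+\varepsilon(a)\,h(\psi_xa').\tag{5}$$
If $0<x<y$, this follows from (3) and $h\psi=0$, because $aa'$ is $a\otimes a'$ or $a\otimes b\otimes a'$. If $x=0$ or $x=y$, one of the factors is a scalar and (5) is immediate.

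A functor $f:\mathfrak C_p\to K$ consists of objects $x_0\le\dots\le x_p$ and positive chains $f[S]$ of degree $|S|-2$, satisfying (2) and $\varepsilon f[ij]=1$. Adjoin a first vertex $*$ and put
$$x_*=0,\qquad f[*i]=\psi_{x_i},\qquad f[*S]=h\big(f[*s_0]\,f[S]\big)\quad(|S|\ge2).$$
These chains are positive. We check (2) for $*S$. For $S=\{i,j\}$, formula (4) gives $df[*ij]=f[*j]-f[*i]f[ij]$, as required. For $|S|\ge3$, formulas (4), (2) and (5) give
$$\begin{aligned}
df[*S]&=-f[*s_0]f[S]-h\big(f[*s_0]\,df[S]\big)\\
&=f[*S_{\ge1}]-f[*s_0]f[S]+\sum_{r=1}^{k-1}(-1)^r\big(f[*(S\setminus s_r)]-f[*S_{\le r}]f[S_{\ge r}]\big).
\end{aligned}$$
The term $f[*S_{\ge1}]$ comes from the last term of (5), which contributes only for $r=1$. This is exactly (2) for $*S$.

The formulas commute with restriction to faces, so they define a cone operator on $\mathcal A(\mathfrak C_\bullet,K)$. ∎

### Proof of Theorem A

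Take $\mathcal V$ to be strict ω-categories, or $m$-categories, with the lax Gray product, and take $\iota$ induced by $\nu$. Then $N_\iota$ is the Street nerve.

To describe a simplex of $Z(C)$, construct it on $\mathfrak C_p(i,j)$ by induction on $j-i$. On each face of this cube having $b$ in a fixed position, it is forced by composition in $C$. These prescriptions agree on overlaps by associativity. The remaining basis elements are the $[S]$.

By freeness, a simplex therefore consists of the objects $x_i$ and one cell for each $[S]$, with boundary prescribed by (2). For $m$-categories, the $[S]$ of degree $m+1$ give equations. Together with Theorem 3.1, this proves the first assertion of Theorem A.

For example, take $m=1$ and let $C$ have one object, with hom a strict monoidal category $M$. Then $Z(C)$ is the nerve $Z^2(M)$ of [CCG], whose simplices are the associative families $\xi_{ij}\otimes\xi_{jk}\to\xi_{ik}$. We recover the equivalence $Z^2(M)\simeq B(NM)$ of [BC].

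Now let $c$ be a *lax braiding* on $M$. This is a natural map $c_{a,a'}:a\otimes a'\to a'\otimes a$, not necessarily invertible, satisfying the two hexagon identities and $c_{a,I}=c_{I,a}=1$. The category of positive braids is an example.

Let $\Sigma M$ be the one-object 2-category in which "first $a$, then $a'$" is $a\otimes a'$. Consider 2-functors $\Sigma M\otimes\Sigma M\to\Sigma M$ that restrict to the identity on each factor. By Gray's presentation of the tensor product [Gr, I.4], such a 2-functor assigns to each pair $(a,a')$ a morphism $a'\otimes a\to a\otimes a'$ that is natural, multiplicative and unital in each variable. Thus $c_{a',a}$ defines one.

This multiplication is associative. Indeed, a 2-functor on a triple tensor product is determined by its restrictions to the three double products, where associativity reduces to unitality. We obtain a one-object $\mathcal V$-category $C$, with $m=2$.

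Formula (2) gives
$$d[ijkl]=\big([ijk][kl]+[ikl]\big)-\big([ij][jkl]+[ijl]\big),$$
$$d[ijklm]=\big([ijkm]+[ijk][klm]+[iklm]\big)-\big([ij][jklm]+[ijlm]+[ijkl][lm]\big).$$
So $[ijk]$ gives an object $\lambda_{ijk}$, and $[ijkl]$ gives a morphism $\lambda_{ijkl}$ as in the introduction. The square $[ijk][klm]$ is sent to $c:\lambda_{klm}\otimes\lambda_{ijk}\to\lambda_{ijk}\otimes\lambda_{klm}$. The relation imposed by $[ijklm]$ is therefore (1). Degeneracies insert units and identities. Hence $Z(C)=Z^3(M)$.

The simplicial monoid $N_\iota\Sigma M$ is $Z^2(M)$ with the order of vertices reversed. By the Alexander–Whitney formula, its product is the pointwise tensor product, using $1\otimes c\otimes1$ on triangles. Theorem 3.1 now gives
$$|Z^3(M)|\simeq|BZ^2(M)|.$$
For invertible $c$, the right side is the space $\mathrm B(M,\otimes,c)$ of [CCG]. Since $Z^2(M)$ is connected, we get $\Omega^2|Z^3(M)|\simeq\Omega|B(NM)|$, the group completion.

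Finally, strictness of $M$ is inessential. For general $M$, insert associativity constraints in (1) as in [CCG]. Let $M'$ be the category of formal bracketed tensor words in $M$, and let $M^{st}$ be Mac Lane's strictification. The functors $M\leftarrow M'\to M^{st}$ preserve all structure strictly, and they are fully faithful and surjective on objects. They therefore induce trivial Kan fibrations on $Z^3$. ∎

## 4. Iterated lax enrichment

We combine the inductive definition of [BFSV] with the iterated icons of Cheng–Gurski [CG].

For a 2-category $\mathcal V$ with finite products, define a 2-category $\operatorname{Lax}(\mathcal V)$ as follows. We write formulas using generalized elements $a,b$ of the homs.

- Objects are small $\mathcal V$-categories, with composition $a\cdot b$ in diagrammatic order.
- A morphism $F$, or *normal lax functor*, consists of a map on objects, unit-preserving 1-cells $F_{xy}$ on homs, and 2-cells $\phi_{a,b}:Fa\cdot Fb\Rightarrow F(a\cdot b)$. The $\phi$ are associative, and $\phi_{1,b}$ and $\phi_{a,1}$ are identities.
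- A 2-cell $\alpha:F\Rightarrow F'$, or *icon*, requires $F=F'$ on objects. It consists of 2-cells $F_{xy}\Rightarrow F'_{xy}$ with $\alpha_1=1$ and $\alpha_{a\cdot b}\,\phi_{a,b}=\phi'_{a,b}(\alpha_a\cdot\alpha_b)$.

This 2-category has finite products, formed homwise.

Let $\mathbf L_0$ consist of strict ω-categories, strict functors, and strict transformations $K\times[1]\to L$. Let $\mathbf P_0$ be the same, with only the invertible transformations. Put
$$\mathbf L_n=\operatorname{Lax}(\mathbf L_{n-1}),\qquad\mathbf P_n=\operatorname{Lax}(\mathbf P_{n-1}).$$
We write $\mathbf V_n$ for either sequence. A strict ω-category is a category enriched in strict ω-categories, so by induction there is a product-preserving functor $\omega\mathbf{Cat}\to\mathbf V_n$.

For $C\in\mathbf V_n$, let $\mathcal G(C)$ be the simplicial category $[p]\mapsto\mathbf V_n(O_p,C)$. The *geometric nerve* $G(C)$ is its simplicial set of objects. For $n=0$ this is Street's nerve. Both $G$ and $N\mathcal G$ preserve products. For $n\ge1$, applying them to the homs of $C$ gives simplicial categories $G_*C$ and $(N\mathcal G)_*C$.

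**Theorem 4.1.** *For $n\ge1$ and $C\in\mathbf V_n$, we have $G(C)\simeq B(G_*C)$, naturally in strict enriched functors.*

The strategy of thickening the nerve and then discarding the extra cells follows [BC, CCG].

**Lemma 4.2.** *For $n\ge0$ and $C\in\mathbf V_n$, the map $G(C)\to N\mathcal G(C)$ is a weak equivalence.*

*Proof.* Given a strict functor $t:O_p\to[1]$ and a morphism $\alpha:F\Rightarrow F'$ of $\mathcal G(C)_p$, we define an object $H=H(t,\alpha)$ of $\mathcal G(C)_p$. For $n=0$, compose $(1,t):O_p\to O_p\times[1]$ with $\alpha$.

For $n\ge1$, put $H_{xy}=F_{xy}$ if $t(y)=0$, and $H_{xy}=F'_{xy}$ if $t(y)=1$. Let $\beta:H_{xy}\Rightarrow F'_{xy}$ be $\alpha$ in the first case and the identity in the second. For $a:x\to y$ and $b:y\to z$, define the constraint of $H$ to be
$$\phi_{a,b}\ \text{ if }t(z)=0,\qquad\phi'_{a,b}(\beta_a\cdot1)\ \text{ if }t(z)=1.$$
Normality follows from $\alpha_1=1$. For three composable elements ending over $0$, associativity is that of $F$. For three ending over $1$, the icon axiom shows that both sides equal $\beta\cdot\beta\cdot1$ followed by the threefold constraint of $F'$.

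A commutative square of icons induces an icon between the corresponding functors $H$, and the construction is natural in $[p]$. The functors $t$ form the simplicial set $G([1])\cong\Delta^1$. So we have a simplicial functor
$$H:\Delta^1\times\mathcal G(C)^{[1]}\to\mathcal G(C)$$
that restricts to source and target at the two ends.

Fix $r$. Every diagram $\Phi:[r]\to\mathcal G(C)_p$ receives a canonical transformation from the constant diagram at $\Phi(0)$. Applying $H$ to it gives a simplicial homotopy between the identity of $[p]\mapsto N_r\mathcal G(C)_p$ and its retraction onto $G(C)$. The map in the lemma is therefore a weak equivalence for each $r$. ∎

*Proof of Theorem 4.1.* We use the strict case, proved in [AM2, §3]:
$$G(K)\simeq B(G_*K)\quad\text{for the Street nerve of a strict ω-category }K.\tag{6}$$
For our orientation, apply their theorem to the total dual of $K$.

Let $[p]\wr O_q$ be the strict ω-category with object set $[p]$, homs $O_q^{\times(j-i)}$ for $i\le j$, and empty homs otherwise. Strict functors $[\bullet]\wr O_\bullet\to K$ form $B(G_*K)$. Let $\mathcal A\subset\omega\mathbf{Cat}$ be the full subcategory on the $O_p$ and the $[p]\wr O_q$.

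The Street nerve of $O_q$ is $\mathcal S(\Delta_\bullet,\Delta_q)$, which is weakly contractible by Step 2 of Theorem 3.1. It follows that $B(G_*([p]\wr O_q))$ is weakly contractible. By (6), both $G(K)$ and $B(G_*K)$ are then weakly contractible for every $K\in\mathcal A$. Lemma 2.1, applied to $K\mapsto N\mathbf V_n(K,C)$, gives
$$N\mathcal G(C)\simeq N\mathbf V_n([\bullet]\wr O_\bullet,C).$$

Inside $\mathbf V_n([p]\wr O_q,C)$, consider the full subcategory of strict $\mathbf V_{n-1}$-functors. Naturally in $p$ and $q$, it is
$$\coprod_{x_0,\dots,x_p}\ \prod_{i=1}^p\mathbf V_{n-1}\big(O_q,C(x_{i-1},x_i)\big).$$
For any $F$, let $F^s$ be the strict functor with the same components $F_{i-1,i}$. By associativity, the iterated constraints of $F$ form an icon $F^s\Rightarrow F$. It is natural in $F$ by the icon axiom, and it is the identity for strict $F$. So the inclusion of strict functors induces a homotopy equivalence on nerves.

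Thus $N\mathcal G(C)\simeq B((N\mathcal G)_*C)$. Now apply Lemma 4.2 to $C$ and to each of its homs. ∎

*Proof of Theorem B.* Call $C\in\mathbf L_n$ *reduced* if $n=0$, or if it has one object and its hom is reduced. In that case write $C=\Sigma^nM$, where $M$ is the $n$-th iterated hom. When $M$ is an ordinary category, this is the inductive definition of an $n$-fold monoidal category in [BFSV, §1].

Put $G_kM=G(\Sigma^kM)$, using the first $k$ tensor products. Theorem 4.1 says that $G_kM\simeq BG_{k-1}M$. For $k\ge1$ the simplicial set $G_kM$ has one vertex, so for $1\le k<n$ it is a connected monoid and $\Omega|G_{k+1}M|\simeq|G_kM|$. Hence $G_nM$ is $(n-1)$-connected, and $\Omega^n|G_nM|\simeq\Omega|BG_0M|$. Finally, $|G_0M|$ is the classifying space of $M$. ∎

## 5. Cocycle models for K-theory

We prove Theorem C. A permutative category $M$ defines $\Sigma^nM\in\mathbf P_n$, with all tensor products equal and all interchanges $1\otimes c\otimes1$. In this section $G_nM$ is formed in $\mathbf P_n$.

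Unwinding the definition by induction on $n$, a simplex $F\in(G_nM)_p$ consists of the following data.

1. Objects $Fx$ for the $n$-cells $x$ of $O_p$.
2. Morphisms $Fu:Fx\to Fy$ for the $(n+1)$-cells $u:x\to y$. They are functorial, and $Fu=Fv$ whenever there is a cell $u\to v$.
3. Isomorphisms $\phi^i_{x,y}:Fx\otimes Fy\to F(x*_iy)$ for $0\le i<n$, natural in $(n+1)$-cells.

The $\phi^i$ are associative, and for $i<j$ they satisfy
$$\phi^j(\phi^i\otimes\phi^i)=\phi^i(\phi^j\otimes\phi^j)(1\otimes c\otimes1).\tag{7}$$
Normality says that $Fx=I$ for identity cells $x$. It also says that $\phi^i_{x,y}=1$ if both cells are identities, or if one is the iterated identity of an $i$-cell.

An icon is a natural family of isomorphisms $Fx\to F'x$, compatible with the $\phi^i$ and trivial on identity cells. We can transport $F$ along any family of isomorphisms that is trivial on identity cells.

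**Step 1: a quotient.** Write $F\sim F'$ if some icon $F\Rightarrow F'$ is the identity on all $n$-dimensional atoms. Such an icon is unique, since atoms and identities generate the $n$-cells. Cosimplicial operators send atoms to atoms or to identities, so we obtain a simplicial set
$$Z^{n+1}(M):=G_nM/{\sim}.$$

The quotient map is a trivial Kan fibration. To see this, suppose given compatible simplices $F_k$ on the facets of $\Delta^p$, and a $p$-simplex $F$ with $d_kF\sim F_k$. By uniqueness, the icons $d_kF\Rightarrow F_k$ agree on intersections of facets. A cell of $O_p$ lying in two facets lies in their intersection, since its chains are supported there. Extend the resulting family of isomorphisms by identities on the other $n$-cells, and transport $F$. This gives a simplex equivalent to $F$ whose faces are the $F_k$.

**Step 2: standard representatives.** The top chain of an $n$-cell $x$ is a sum of *distinct* $n$-faces [St, §6], and it is additive under each $*_i$.

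Given objects $\lambda_\sigma$, let $F^\lambda x$ be the tensor product of the $\lambda_\sigma$ occurring in this chain, in lexicographic order. Let $\bar\phi^i$ be the reordering isomorphisms. They satisfy associativity, normality and (7) by symmetric monoidal coherence. Call $F$ *standard* if its objects and constraints are of this form.

Every $F$ is equivalent to a standard simplex. Let $\lambda_\sigma$ be its value on the atom of $\sigma$. Form a strict $n$-category with the cells of $O_p$ below dimension $n$, whose $n$-cells are the pairs $(x,\ g:F^\lambda x\cong Fx)$. Its compositions are
$$(x,g)*_i(y,g')=\big(x*_iy,\ \phi^i(g\otimes g')(\bar\phi^i)^{-1}\big).$$
The category axioms follow from associativity, normality, (7) and naturality of $c$.

By freeness, the projection to the $n$-skeleton of $O_p$ has a section with $g=1$ on atoms. Transporting $F$ along this section makes it standard. The standard representative is unique: an icon between standard simplices that is the identity on atoms is the identity on all their composites.

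**Step 3: the cocycle equations.** Fix the $\lambda_\sigma$. Let $E^\lambda$ be the strict $(n+1)$-category with the cells of $O_p$ up to dimension $n$, whose $(n+1)$-cells between parallel $x,y$ are the morphisms $F^\lambda x\to F^\lambda y$. Composition $*_n$ is that of $M$, and $*_i$ for $i<n$ is $\otimes$ conjugated by $\bar\phi^i$. The axioms hold for the same reasons as in Step 2.

Standard simplices with labels $\lambda$ are exactly the strict functors $O_p\to E^\lambda$ that are the identity in dimensions $\le n$. By freeness, such a functor is a choice of a morphism $\lambda_\rho$ for each $(n+1)$-atom, such that the source and target of every $(n+2)$-atom have equal images.

That source and target are composites of the whiskered even and odd faces, respectively. The image of a whiskered atom is $\lambda_\rho\otimes1$, conjugated by reorderings. These are the data and equations of Theorem C.

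Face maps preserve standard simplices, so they act by restriction, and $Z^{n+1}(M)$ is $(n+2)$-coskeletal. A degeneracy of a standard $n$-simplex is standard, because each $n$-cell contains at most one uncollapsed face. Hence degeneracies insert unit objects and identity morphisms.

**Step 4: the spectrum.** Let $\mathcal M$ be Segal's Γ-category of $M$ [Se, May]. Under the pointwise tensor product it is a diagram of permutative categories and strict maps. We have $\mathcal M(1)=M$, and the maps $\mathcal M(k)\to M^k$ are equivalences.

By Theorem 4.1 and induction, $G_n$ sends strict maps inducing weak equivalences of nerves to weak equivalences. It also preserves products. Thus $A_n=G_n\mathcal M$ is a special Γ-space, and $A_n\simeq BA_{n-1}$ as Γ-spaces.

In the ∞-category of special Γ-spaces, finite products are coproducts and geometric realizations are pointwise. Every monoid structure there is therefore the codiagonal, and its bar construction is the suspension. So $A_n$ is the $n$-fold suspension of $A_0$. Its underlying space is Segal's $A_0(S^n)$, the $n$-th space of $K(M)$. Together with Step 1, this proves Theorem C. ∎

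## 6. Thomason model structures

Let $\mathcal E$ be the categorical Barratt–Eccles operad, whose algebras are the permutative categories. A map $P\to\mathcal E$ amounts to an operad map from $\operatorname{Ob}P$ to the associative operad. In the examples of Theorem D, it records the order of the letters in a word.

Write $T$ for the free algebra functor, both over $P$ and over $NP$. Thus $TC=\coprod_kP(k)\times_{\Sigma_k}C^k$. Since $\Sigma_k$ acts freely on the objects of $P(k)$,
$$N(TC)=T(NC).\tag{8}$$

We use four standard facts.

- The category of $P$-algebras is locally presentable. Its filtered colimits and reflexive coequalizers are computed in $\mathbf{Cat}$.
- Algebras over any simplicial operad have a model structure with underlying weak equivalences and fibrations [BM1].
- Each $P$-algebra $X$ has an *enveloping operad* $P_X$, with $P_X(0)=X$, whose algebras are the $P$-algebras under $X$. A map $P_X\to Q$ is a map $P\to Q$ together with an algebra map $X\to Q(0)$ [BM2, §1]. Since $\mathcal E(0)=*$, the operad $P_X$ also maps to $\mathcal E$.
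- Thomason's generating cofibrations and trivial cofibrations are Dwyer maps. Their nerves are $\mathrm{Sd}^2$ of the boundary and horn inclusions [T1].

We need only the following properties of a Dwyer map. It is a full inclusion $A\subset D$ with no morphisms entering $A$ from outside. There is a full subcategory $U\supset A$ with no morphisms leaving it. There is a retraction $r:U\to A$, with a natural transformation $r\Rightarrow1_U$ that is the identity on $A$. If $A\subset D$ has these properties, so does $A\subset D\sqcup C$ for any category $C$.

### A resolution of cell attachments

Fix such an inclusion. Define $J:D\to\mathbf{sSet}$ by
$$J(d)=\begin{cases}\{0\}&d\in A,\\ \Delta^1&d\in U\setminus A,\\ \{1\}&d\notin U,\end{cases}$$
with morphisms acting by inclusions. The categories of elements of the functors $J(-)_m$ are
$$D_m=U\sqcup(U\setminus A)^{\sqcup m}\sqcup(D\setminus A).$$
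They form a simplicial object under $A$ and over $D$. The map $ND_\bullet\to ND$ is a weak equivalence, since its fibre over a chain $d_0\to\dots\to d_q$ is $J(d_0)$.

Fix a $P$-algebra $X$ and a functor $f:A\to X$. For a category $E$ under $A$, put $X[E]=X\sqcup_{TA}TE$.

For every category $C$, the map
$$X\sqcup TC=X[A\sqcup C]\longrightarrow X[U\sqcup C]\tag{9}$$
is a homotopy equivalence on nerves. Indeed, $r$ induces a retraction. The transformation $r\Rightarrow1$ extends, by the universal property, to an algebra map $X[U\sqcup C]\to X[U\sqcup C]^{[1]}$, which supplies the homotopy.

**Lemma 6.1.** *The map $N(X[D_\bullet])\to N(X[D])$ is a weak equivalence.*

*Proof.* Replacing $P$ by $P_X$, we may assume $X=P(0)$. Then $X[E]$ is the reflexive coequalizer of
$$T(A\sqcup E)\rightrightarrows TE.\tag{10}$$
Both maps are the identity on $E$. On $A$ they are the structure map to $E$ and $f:A\to P(0)\subset TE$.

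We first show that $X[D_m]\to X[D]$ is a discrete opfibration. Let $\mathcal F$ be the standard skeleton of finite sets, permutative under the lexicographic cartesian product. Let $\mathcal F_*$ be its category of elements. The projection $\pi:\mathcal F_*\to\mathcal F$ is a discrete opfibration and a strict permutative functor, hence a map of $P$-algebras.

Numbering the elements of the sets $J(d)_m$ gives a functor $D\to\mathcal F$ that is constant at the unit on $A$. It therefore extends to an algebra map $X[D]\to\mathcal F$.

Pullback along $\pi$ preserves colimits of categories, because $\pi$ is an opfibration [Gi]. It also commutes with $T$. Indeed, an element of a product is a tuple of elements, so for $E$ over $\mathcal F$ the canonical map
$$P(k)\times(\pi^*E)^k\to\pi^*\big(P(k)\times E^k\big)$$
is an equivariant isomorphism, and we may pass to orbits. Since $\pi^*A=A$ and $\pi^*D=D_m$, pulling back (10) gives $\pi^*X[D]=X[D_m]$. This proves the claim.

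The functor $\operatorname{Ob}$ preserves products and colimits. So for $A\subset E$,
$$\operatorname{Ob}X[E]=\coprod_k\operatorname{Ob}P(k)\times_{\Sigma_k}(\operatorname{Ob}E\setminus\operatorname{Ob}A)^k.$$
As the actions are free, the simplicial set of objects of $X[D_\bullet]$ over $[o;d_1,\dots,d_k]$ is $\prod_iJ(d_i)$. This is contractible.

By the opfibration property, lifts of a chain in $X[D]$ correspond to lifts of its first object. Thus $N_qX[D_\bullet]\to N_qX[D]$ is a weak equivalence for every $q$. ∎

Call a map of $NP$-algebras $Y\to NX$ *good* if
$$Y\sqcup T(NC)\to N(X\sqcup TC)$$
is a weak equivalence for every category $C$. Good maps are weak equivalences and are closed under filtered colimits. By (8), the identity of the initial algebra is good.

**Lemma 6.2.** *Suppose $Y\to NX$ is good and $NA\to Y$ lifts $Nf$. Put $Y[S]=Y\sqcup_{TNA}TS$ for a simplicial set $S$ under $NA$. Then $Y[ND]\to N(X[D])$ is good.*

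*Proof.* Since we may replace $D$ by $D\sqcup C$, it suffices to show that the map is a weak equivalence.

The functor $Y[-]$, with values in algebras under $Y$, is left Quillen. So it preserves weak equivalences between simplicial sets containing $NA$.

The comparison $Y[NE]\to N(X[E])$ is a weak equivalence for $E=A\sqcup C$, by hypothesis. By (9) it is then one for $E=U\sqcup C$, and in particular for each $E=D_m$. Consider the square
$$\begin{array}{ccc}
\operatorname{diag}Y[ND_\bullet]&\longrightarrow&Y[ND]\\
\downarrow&&\downarrow\\
\operatorname{diag}N(X[D_\bullet])&\longrightarrow&N(X[D]).
\end{array}$$
We have just shown that the left map is a weak equivalence. The bottom map is one by Lemma 6.1. Colimits of $NP$-algebras are formed degreewise, so the top left corner is $Y[\operatorname{diag}ND_\bullet]$. Hence the top map is a weak equivalence, and so is the right map. ∎

### Proof of Theorem D(a)

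Let $A\to D$ be a generating trivial cofibration, let $X$ be any algebra, and let $f:A\to X$. Work over the operad $P_X$. There $NX$ is the initial algebra, so its identity is good.

By Lemma 6.2, $(NX)[ND]\to N(X[D])$ is a weak equivalence. The map $NX\to(NX)[ND]$ is a trivial cofibration of $NP_X$-algebras. Thus $X\to X[D]$ is a Thomason equivalence. Such equivalences are closed under transfinite composition, so Kan's transfer theorem [Hi, 11.3.2] gives the model structure.

Give $NP$-algebras an auxiliary model structure, transferred along $T\,\mathrm{Sd}^2\dashv\mathrm{Ex}^2$. It exists because its generating trivial cofibrations are trivial cofibrations in the standard structure. It has the standard weak equivalences.

The fundamental category functor $\tau_1$ preserves finite products, so $\tau_1\dashv N$ lifts to algebras. This is a Quillen adjunction for the auxiliary structure.

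By Lemma 6.2 and induction on cells, the unit $Y\to N\tau_1Y$ is good for every cell complex $Y$. It is therefore a weak equivalence for every cofibrant $Y$. Since $N$ creates weak equivalences, the adjunction is a Quillen equivalence.

Finally, $\mathrm{Ex}^2NX$ is an $NP$-algebra through $NP\to\mathrm{Ex}^2NP$. The functor $\mathrm{Ex}^2N$ preserves limits and filtered colimits, so it has a left adjoint. By definition it is right Quillen for the standard structure. The map $N\to\mathrm{Ex}^2N$ is a natural weak equivalence of algebras, so $\mathrm{Ex}^2N$ also induces an equivalence of homotopy categories. ∎

### Proof of Theorem D(b)

For permutative categories, the canonical map $q:X\sqcup X'\to X\times X'$ is an equivalence of categories (compare [GJO]). We recall the argument.

The functor $s(x,x')=x\otimes x'$ is strictly unital and strong symmetric monoidal, and $qs=1$. The pairs $(z,\ sq(z)\cong z)$ form a permutative category with a strict projection to $X\sqcup X'$. Both summands lift strictly to it, using identity isomorphisms. The resulting section gives $sq\cong1$.

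Let $X\to X_1$ be a weak equivalence. By the preceding paragraph, $X\sqcup TC\to X_1\sqcup TC$ is one for every $C$. By (9) and Lemma 6.1, so is $X[D]\to X_1[D]$. Passing to transfinite composites and retracts proves left properness.

By part (a), this model category presents $E_\infty$-spaces. The grouplike ones form an accessible reflective subcategory equivalent to connective spectra, and the reflection is group completion. Smith's existence theorem [Ba] realizes this reflection as a left Bousfield localization.

Its weak equivalences are the maps inducing equivalences on group completions. By Theorem C, these are exactly the maps inducing weak equivalences on $Z^{n+1}$. ∎
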